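\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The large-time shape of SLE driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large-time behaviour of the chordal Loewner evolution driven by $\sqrt\kappa B+\theta^{1/\alpha}S$, where $B$ is a Brownian motion and $S$ an independent symmetric $\alpha$-stable process. Oikonomou, Rushkin, Gruzberg and Kadanoff predicted that the tip has height of order $t^{1-1/\alpha}$, $\ln t$ or $1$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. We prove this and identify the limit laws. We also obtain the scaling limit of the whole cluster. For $\alpha>1$ it is the region under the graph of $2\pi$ times the local time of the stable part. For $\alpha\le1$ it is the product of the closed range of the stable part with an interval, and the cluster is much taller than its tip: almost surely its height is asymptotic to $(2/\theta)(\ln t)^2$ if $\alpha=1$, and to $h_\alpha(\ln t)^{1/(2-\alpha)}$ if $\alpha<1$, where $h_\alpha$ is given by a principal eigenvalue. None of the scaling limits of the cluster depends on $\kappa$.\\[12pt]
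\emph{AMS 2020 subject classifications: 60J67, 60G51, 60G52, 60J55.}
\end{abstract}

\section{Introduction}

A c\`adl\`ag function $U:[0,\infty)\to\bR$ generates a \emph{Loewner evolution} in the upper half plane $\bH$ through
\begin{equation}\label{leq}
\partial_tg_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z\in\overline\bH.
\end{equation}
The points whose solution has met the singularity by time $t$ form a compact set $K_t$, the \emph{cluster}. The map $g_t:\bH\setminus K_t\to\bH$ is conformal, and we write $f_t$ for its inverse. A multiple $U=\sqrt\kappa B$ of Brownian motion gives Schramm's $SLE_\kappa$ \cite{Sch}. In that case $K_t$ has the law of $\sqrt tK_1$, so nothing new happens at large times.

Rushkin et al.\ \cite{ROKG} added jumps to the driving process. They took
\begin{equation}\label{driver}
U_t=\sqrt\kappa B_t+\theta^{1/\alpha}S_t,\qquad \kappa\ge0,\quad\theta>0,\quad0<\alpha<2,
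\end{equation}
where $S$ is an independent L\'evy process with $\bE e^{i\lambda S_t}=e^{-t|\lambda|^\alpha}$. The cluster now branches, and it is no longer self-similar. Guan and Winkel \cite{GW} determined when a given point is absorbed by the cluster, and found phase transitions at $\kappa=4$ and $\alpha=1$. The cluster is generated by a c\`adl\`ag curve, by work of Chen and Rohde \cite{CR} for $\kappa=0$ and of Peltola and Schreuder \cite{PS1} for $\kappa\ne8$.

This paper asks what the cluster looks like when $t$ is large. Define its \emph{tip} and its \emph{height} by
\[
\gamma_t=\lim_{y\downarrow0}f_t(U_t+iy),\qquad H_t=\max\{\Im z:z\in K_t\}.
\]
For fixed $t$ the limit exists a.s., for every $\kappa$ (Lemma \ref{entrance}). From simulations and an approximate treatment of a Fokker--Planck equation, Oikonomou et al.\ \cite{ORGK} made two predictions.
\begin{enumerate}
\item The horizontal scale of $\gamma_t$ is $t^{1/\alpha}$, whatever the value of $\kappa$.
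\item The vertical scale of $\gamma_t$ changes at $\alpha=1$. It is $t^{1-1/\alpha}$ for $\alpha>1$, it is $\ln t$ for $\alpha=1$, and it stays bounded for $\alpha<1$.
\end{enumerate}
The best rigorous result on the vertical scale that we know of is due to Chen and Rohde \cite{CR}: if $\kappa=0$, then $H_t/\sqrt t\to0$ in probability. We prove both predictions, and then determine the height and shape of the entire cluster.

We need some notation. For $\alpha>1$, let $L^x_t$ be the local time (occupation density) of $\theta^{1/\alpha}S$. For $\alpha<1$, let $\Lambda_\alpha$ be the spectral radius of the compact operator
\begin{equation}\label{Kop}
\cK f(x)=\frac1{\Gamma(\alpha)\cos(\pi\alpha/2)}\int_\bR|x-u|^{\alpha-1}\frac{f(u)}{1+u^2}\,du
\end{equation}
on the bounded continuous functions. We shall see that $2^\alpha\Gamma(1-\alpha)\le\Lambda_\alpha\le2\Gamma(1-\alpha)$. Put
\[
h_1=\frac2\theta,\qquad h_\alpha=\left(\frac{(2-\alpha)\Lambda_\alpha}\theta\right)^{1/(2-\alpha)}\quad\mbox{for }0<\alpha<1.
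\]

\begin{theorem}\label{thmtip}
Let $U$ be as in (\ref{driver}). The following limits hold in distribution as $t\to\infty$.
\begin{enumerate}
\item[\rm(i)] If $1<\alpha<2$, then $(\Re\gamma_t/t^{1/\alpha},\,\Im\gamma_t/t^{1-1/\alpha})\to(\theta^{1/\alpha}S_1,\,2\pi L_1^0)$.
\item[\rm(ii)] If $\alpha=1$, then $(\Re\gamma_t/t,\,\Im\gamma_t/\ln t)\to(\theta S_1,\,h_1\mathcal E)$, where $\mathcal E$ is a standard exponential variable independent of $S_1$.
\item[\rm(iii)] If $0<\alpha<1$, then $(\Re\gamma_t/t^{1/\alpha},\,\Im\gamma_t)\to(\theta^{1/\alpha}S_1,\,Y_\infty)$, where $Y_\infty\in(0,\infty)$ is independent of $S_1$ and $\ln\bP(Y_\infty\ge v)\sim-(v/h_\alpha)^{2-\alpha}$ as $v\to\infty$.
\end{enumerate}
\end{theorem}

For $\alpha\le1$ the tip does not reveal the height of the cluster. The height is attained at exceptional places, where the driving process has spent an unusually long time.

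\begin{theorem}\label{thmheight}
In the same setting, as $t\to\infty$,
\begin{enumerate}
\item[\rm(i)] if $1<\alpha<2$, then $(H_t-2\pi\max_xL_t^x)/t^{1-1/\alpha}\to0$ in probability;
\item[\rm(ii)] if $\alpha=1$, then $H_t/(\ln t)^2\to h_1$ a.s.;
\item[\rm(iii)] if $0<\alpha<1$, then $H_t/(\ln t)^{1/(2-\alpha)}\to h_\alpha$ a.s.
\end{enumerate}
\end{theorem}

Let $a_t$ stand for $t^{1-1/\alpha}$, $(\ln t)^2$ and $(\ln t)^{1/(2-\alpha)}$ in these three cases, and define $T_t(x+iy)=x/t^{1/\alpha}+iy/a_t$. Let $\cR_t$ be the closure of $\{\theta^{1/\alpha}S_s:s\le t\}$, and set
\[
\Sigma_t=\begin{cases}\{x+iy:x\in\cR_t,\ 0\le y\le2\pi L^x_t\},&1<\alpha<2,\\
\{x+iy:x\in\cR_t,\ 0\le y\le h_\alpha a_t\},&0<\alpha\le1.\end{cases}
\]
By stable scaling, the law of $T_t\Sigma_t$ is the same for all $t>1$.

\begin{theorem}\label{thmshape}
In the same setting, the Hausdorff distance between $T_tK_t$ and $T_t\Sigma_t$ tends to zero in probability. In particular, $T_tK_t$ converges in distribution.
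\end{theorem}

Our method comes from Guan and Winkel \cite{GW}. They treat the centred Loewner flow as a Bessel-type Markov process with jumps, and test its generator on power functions, for which the fractional Laplacian can be computed. Among these, $|x|^{\alpha-1}$ is harmonic for $S$ away from zero. We apply the method to the backward flow and to the harmonic extension of $|x|^{\alpha-1}$ into $\bH$. The fractional Laplacian of this extension is a multiple of the Poisson kernel, and so is the vertical speed of the flow. This identity links height to local time, and our main test functions are variants of it.

Several other ideas are borrowed. A local time profile appears in Beffara's thesis \cite{Bef} as the limit of rescaled $SLE_\kappa$ when $\kappa\to\infty$. The derivative estimate in Lemma \ref{entrance} is a simple form of those in \cite{RS,CR}. The exponential law at $\alpha=1$ is of Darling--Kac type \cite{DK}. The lower bound in Theorem \ref{thmheight}(ii) needs thick points of $U$. These were found for planar Brownian motion by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}, and for the pure Cauchy process by Daviaud \cite{Dav}. Since we allow $\kappa>0$, we give a proof. It follows their multiscale second moment scheme, with test functions in place of excursion counts.

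Section 2 collects deterministic estimates and generator computations. Section 3 studies the backward Bessel-type process, and Section 4 the occupation times of $U$ when $\alpha=1$. Theorem \ref{thmtip} is proved in Section 5, and Theorems \ref{thmheight} and \ref{thmshape} in Section 6.

\section{Preliminaries}

Constants $c,C>0$ may change from line to line. For random quantities, $o(b_t)$ refers to convergence in probability, uniformly in the points under discussion. For $z=x+iy\in\bH$ we write
\[
\Pi(z)=\frac y{|z|^2}=\Re\int_0^\infty e^{i\lambda z}\,d\lambda .
\]
We often apply Harnack's inequality to $\Pi$ and to $\Im f_t$, in the form
\begin{equation}\label{harnack}
|\nabla\ln h(z)|\le1/\Im z\qquad\mbox{for $h$ positive and harmonic on $\bH$.}
\end{equation}

\subsection{Loewner evolutions with c\`adl\`ag driving functions}

See \cite{Law,PS2} for the basic theory. We have $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity. The maximum principle gives $0\le\Im f_t(w)-\Im w\le H_t$. Hence
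\begin{equation}\label{nev}
f_t(w)=w+\int_\bR\frac{\mu_t(du)}{u-w},\qquad\mu_t(\bR)=2t,\qquad0\le\mu_t(du)\le\frac{H_t}\pi\,du .
\end{equation}
Taking imaginary parts in (\ref{leq}) gives
\begin{equation}\label{gain}
2\int_0^t\Pi\big(g_s(f_t(w))-U_s\big)\,ds=\Im f_t(w)-\Im w\le H_t .
\end{equation}
The curve $\xi_s=g_{t-s}(f_t(w))$ solves an equation $\xi_s'=-2/(\xi_s-u_s)$ with $u$ real. Any solution of such an equation with $\Im\xi_0=y>0$ satisfies
\begin{equation}\label{move}
(\Im\xi_s)^2\le y^2+4s,\qquad|\xi_s-\xi_0|^2\le2s\ln(\Im\xi_s/y)\le s\ln(1+4s/y^2).
\end{equation}
The second bound follows from $|\xi'|^2=2(\ln\Im\xi)'$ by Cauchy--Schwarz. We put $\rho_t=\sqrt{t\ln(1+4t)}$.

\begin{lemma}\label{det}
For every c\`adl\`ag $U$ and $t\ge2$ the following hold.
\begin{enumerate}
\item[\rm(a)] Each point of $K_t$ is within distance $3\sqrt t$ of $\{U_s:s\le t\}$.
\item[\rm(b)] If $\Im w\ge1$ and $s\le t$, then $|g_s(f_t(w))-w|\le\min\{\rho_t,\,C(1+H_t)\ln t\}$.
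\item[\rm(c)] If $z\in K_t$ and $y>0$, then some point $f_t(x+iy)$ lies vertically above $z$.
\item[\rm(d)] If $z=f_t(x+iy)$ and $\Im z>3y$, then some $z'\in K_t$ has $|\Re z'-\Re z|\le10\sqrt t$ and $\Im z'\ge\Im z-3y$.
\item[\rm(e)] If $z\in K_t$ and $0<v\le\Im z$, then some $z'\in K_t$ has $\Im z'=v$ and $|\Re z'-\Re z|\le Ct/v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point further away has speed less than $1/\sqrt t$ until it has moved by $\sqrt t$. It therefore survives beyond time $t$.

(b) The first bound is (\ref{move}). For the second, let $\Im w'\ge1$ and split the integral in (\ref{nev}) at $|u-\Re w'|=t$. This gives $|f_s(w')-w'|\le C(1+H_t)\ln t$ for all $s\le t$. So both $w$ and $g_s(f_t(w))$ are within this distance of $f_t(w)$.

(c) Take the highest point of $K_t$ on the vertical line through $z$. On the ray above it, $\Im g_t$ passes continuously from $0$ to $\infty$.

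(d) Let $d=6\sqrt t$ and $v_0=\Im z-3y$. Suppose that $K_t$ misses the rectangle
\[
\{u+iv:\ |u-\Re z|\le\pi d/2,\ v_0\le v\le v_0+d\}.
\]
By (\ref{move}) we have $y<\sqrt t$, so the rectangle contains $z$. Also by (\ref{move}), $\Im g_t\ge2d/3$ on its top side. Since $\sinh1<4/3$, the maximum principle gives
\[
\Im g_t(u+iv)\ge\frac d2\cos\frac{u-\Re z}d\,\sinh\frac{v-v_0}d
\]
on the rectangle. At $z$ this yields $y\ge3y/2$, a contradiction.

(e) The complement of $\bH\setminus K_t$ in the sphere is a continuum. So the component of $z$ in $K_t\cap\{\Im\ge v\}$ meets the line $\{\Im=v\}$. Let $l$ be the length of the projection of this component on $\bR$. The union of the discs with centre $w$ and radius $\Im w$, $w\in K_t$, has area at least $2vl$. By \cite{LLN}, this area is at most a universal constant times the half-plane capacity $2t$.
\end{proof}

Let $K_{s,t}$ be the cluster at time $t-s$ for the driving function $U_{s+\cdot}$. The map $f_s$ sends $K_{s,t}\cap\bH$ into $K_t$ and does not decrease imaginary parts. For the process (\ref{driver}), independence of increments therefore gives
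\begin{equation}\label{blocks}
\bP(H_{nt}<v)\le\bP(H_t<v)^n,\qquad n\ge1 .
\end{equation}

\subsection{The backward Bessel-type process}

From now on $U$ is given by (\ref{driver}), and $\psi(\lambda)=\kappa\lambda^2/2+\theta|\lambda|^\alpha$. Let $Z_s=Z_s(z)=X_s+iY_s$ solve
\begin{equation}\label{bessel}
dZ_s=-\frac{2\,ds}{Z_s}+dU_s,\qquad Z_0=z\in\bH,
\end{equation}
and write $P_z$ for its law. Note that $dY_s=2\Pi(Z_s)\,ds$, and that (\ref{move}) applies to $Z_s-U_s$. We put $\tau_v=\inf\{s:Y_s\ge v\}$.

Fix $t$. The process $\widehat U_s=U_t-U_{(t-s)-}$, $s\le t$, has the same law as $U$. Almost surely, the solution of (\ref{bessel}) driven by $\widehat U$ is
\begin{equation}\label{reverse}
\widehat Z_s(z)=g_{t-s}(f_t(z+U_t))-U_{(t-s)-},\qquad\mbox{so that}\quad\widehat Z_t(z)=f_t(z+U_t).
\end{equation}
The generator of $Z$ is
\[
A=-\frac{2x}{|z|^2}\partial_x+\frac{2y}{|z|^2}\partial_y+\frac\kappa2\partial_x^2+\theta\Delta_x^{\alpha/2},
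\]
where $\Delta_x^{\alpha/2}$ is the generator of $S$. Our test functions $F$ are $C^2$ on $\bH$ and grow at most like $|x|^p$ with $p<\alpha$, locally uniformly in $y$. By It\^o's formula, $F(Z_s)-\int_0^sAF(Z_u)\,du$ is then a local martingale. Consequently, if $F\ge0$ and $AF\le-kF$ on $\{y\ge Y_0\}$ for a continuous function $k$, then
\begin{equation}\label{FK}
F(Z_s)\exp\left(\int_0^sk(Z_u)\,du\right)\quad\mbox{is a supermartingale.}
\end{equation}
The next lemma passes from one starting point to the whole cluster.

\begin{lemma}\label{union}
If $y\ge1$ and $v\ge2y+1$, then $\bP(H_t\ge v)\le\pi tv\sup_{\Im z=2y}P_z(Y_t\ge v-1)$.
\end{lemma}

\begin{proof}
Let $l(v)$ be the Lebesgue measure of $\{x:\Im f_t(x+iy)\ge v\}$. By (\ref{nev}), $\int(\Im f_t(x+iy)-y)\,dx=2\pi t$, so $l(2y)\le2\pi t$. By (\ref{reverse}) and the strong Markov property at $\tau_{2y}$,
\[
\bE\, l(v-1)=\int_\bR P_{x+iy}(Y_t\ge v-1)\,dx\le\bE\, l(2y)\sup_{\Im z=2y}P_z(Y_t\ge v-1).
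\]
If $H_t\ge v$, then $l(v-1)\ge2/v$ by Lemma \ref{det}(c) and (\ref{harnack}). Markov's inequality finishes the proof.
\end{proof}

\subsection{Power functions and the fractional Laplacian}

Parts (a) and (b) below are backward versions of the computations in \cite[Sections 2.1 and 4.3]{GW}. Define $W(z)=\Re(-iz)^{\alpha-1}$ if $1<\alpha<2$, and $W(z)=\ln|z|$ if $\alpha=1$.

\begin{lemma}\label{power}
\begin{enumerate}
\item[\rm(a)] If $0<p<\alpha\wedge1$, then
\[
A|z|^p\le p|z|^{p-2}\big((4+\kappa)y^2/|z|^2-2\big)+C|z|^{p-\alpha}.
\]
\item[\rm(b)] If $1\le\alpha<2$, then $AW(z)\le C(1+y^{\alpha-2})\Pi(z)$.
\item[\rm(c)] Let $m:(0,\infty)\to\bR$ have finite total variation $\|m\|$, with $m(0+)=0$ and $m(\lambda)/\lambda$ integrable near zero. Then $\Psi(z)=\Re\int_0^\infty e^{i\lambda z}m(\lambda)\lambda^{-1}d\lambda$ satisfies
\[
\left|A\Psi(z)+\Re\int_0^\infty e^{i\lambda z}\psi(\lambda)m(\lambda)\frac{d\lambda}\lambda\right|\le\frac{2\|m\|}y\,\Pi(z).
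\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $q=y^2/|z|^2$, the differential part of $A$ contributes
\[
p|z|^{p-2}\Big(-2+4q+\frac\kappa2\big(p-1+(2-p)q\big)\Big).
\]
The second difference $|z+u|^p+|z-u|^p-2|z|^p$ is $O(u^2|z|^{p-2})$ for $|u|\le|z|/2$, and $O(|u|^p)$ for all $u$. Integration against $|u|^{-1-\alpha}du$ gives the last term.

(b) We have $W(z)=W(i)+c\,\Re\int_0^\infty(e^{-\lambda}-e^{i\lambda z})\lambda^{-\alpha}d\lambda$ with $c>0$. Since $\Delta_x^{\alpha/2}e^{i\lambda z}=-\lambda^\alpha e^{i\lambda z}$, it follows that $\Delta_x^{\alpha/2}W=c\Pi$. The differential part of $A$ gives a positive multiple of $\Re(-iz)^{\alpha-3}$. With $\vartheta=\arg(-iz)\in(-\pi/2,\pi/2)$,
\[
\Re(-iz)^{\alpha-3}=|z|^{\alpha-3}\cos((3-\alpha)\vartheta)\le|z|^{\alpha-3}\cos\vartheta\le y^{\alpha-2}\Pi(z).
\]

(c) The generator of $U$ multiplies $e^{i\lambda z}$ by $-\psi(\lambda)$. The drift in $A$ has modulus $2/|z|$. Integration by parts gives $|\nabla\Psi(z)|=|\int_0^\infty e^{i\lambda z}m(\lambda)\,d\lambda|\le\|m\|/|z|$.
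\end{proof}

\subsection{Local times and potential operators}

For $\alpha>1$, the local time $L^x_t$ is jointly continuous \cite{Boy} and has compact support in $x$. The pair $(t^{-1/\alpha}S_{ts},\,a_t^{-1}L_{ts}^{t^{1/\alpha}x})_{s,x}$ has the law of $(S,L)$. Hence, for deterministic $r=o(t^{1/\alpha})$,
\begin{equation}\label{poisson}
\sup_{|x-x'|\le r}|L_t^x-L_t^{x'}|+\sup_x\left|\int_\bR\Pi(x-u+ir)L_t^u\,du-\pi L_t^x\right|=o(a_t).
\end{equation}

We also use Kac's moment formula \cite{FP}. Let $\xi$ be a Markov process, possibly killed, let $k\ge0$, and put $\mathcal Gf(x)=\bE_x\int_0^\infty(kf)(\xi_s)\,ds$. The formula states that $\bE_x(\int_0^\infty k(\xi_s)\,ds)^n=n!\,\mathcal G^n1(x)$.

For $\alpha<1$, the Green function of $S$ is $|x|^{\alpha-1}/(2\Gamma(\alpha)\cos(\pi\alpha/2))$. So (\ref{Kop}) reads
\[
\cK f(x)=\bE\int_0^\infty(Vf)(x+S_s)\,ds,\qquad V(u)=\frac2{1+u^2}=2\Pi(u+i).
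\]
In particular $\cK1(x)=2\Gamma(1-\alpha)\Re(1-ix)^{\alpha-1}$. The image of the unit ball under $\cK$ is equicontinuous and dominated by $\cK1$, which vanishes at infinity. Thus $\cK$ is compact, and $\Lambda_\alpha\le2\Gamma(1-\alpha)$. Moreover $\cK$ is symmetric for the probability measure $\nu=V\,du/2\pi$, so $\int\cK^{2n}1\,d\nu\ge(\int\cK^n1\,d\nu)^2$. This gives $\Lambda_\alpha\ge\int\cK1\,d\nu=2^\alpha\Gamma(1-\alpha)$.

\section{Backward Bessel-type processes driven by $U=\sqrt\kappa B+\theta^{1/\alpha}S$}

\subsection{Entrance from zero}

\begin{lemma}\label{entrance}
For each $t>0$, the limit $Z_t(0)=\lim_{y\downarrow0}Z_t(iy)$ exists and lies in $\bH$ a.s. Consequently $\gamma_t$ exists a.s.\ and has the law of $Z_t(0)$.
\end{lemma}

\begin{proof}
Fix $0<p<\alpha\wedge1$ with $p(4+\kappa)\le4$. Start $Z$ at $iy$ with $y\le1$, and let $D_t=|\partial_zZ_t(iy)|$. Differentiating (\ref{bessel}) gives
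\[
\frac{yD_t}{Y_t}=\exp\left(-\int_0^t\frac{4Y_s^2}{|Z_s|^4}\,ds\right).
\]
Since $\alpha<2$, Lemma \ref{power}(a) gives $A|z|^p\le(4(\Im z)^2/|z|^4+C)|z|^p$. By (\ref{FK}), $\bE[|Z_t|^pyD_t/Y_t]\le e^{Ct}y^p$. As $Y_t\le|Z_t|\wedge\sqrt{1+4t}$, we get $\bE D_t\le C_ty^{p-1}$. This is integrable over $y\in(0,1)$, so the limit exists a.s.

Next let $F(z)=(2+\kappa/2)(\Im z)^p-|z|^p$. We have $A(\Im z)^p=2p(\Im z)^p/|z|^2$. So Lemma \ref{power}(a) gives $AF\ge p|z|^{p-2}$ for small $|z|$.

Let $s$ be small, let $y\le\sqrt s$, and let $\tau$ be the first time that $|Z|\ge M\sqrt s$. The drift of $X$ points towards zero, so $|X|\le2\sup_{[0,s]}|U|$ on $[0,s]$. Also $Y_s\le\sqrt{5s}$. We can therefore fix $M$ such that $\bP(\tau>s)\ge1/2$ for all small $s$. Now $F(iy)\ge0$, and $F(Z)$ is bounded above on $[0,s]$. Optional stopping gives
\[
(2+\kappa/2)\,\bE Y_s^p\ge\bE F(Z_{s\wedge\tau})\ge p(M\sqrt s)^{p-2}s/2=cs^{p/2}.
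\]
Letting $y\downarrow0$ and using $Y_s\le\sqrt{5s}$, we find $\bP(\Im Z_s(0)>0)\ge c$ for all small $s$. These events increase with $s$. By Blumenthal's zero-one law they all have probability one. The statement about $\gamma_t$ follows from (\ref{reverse}).
\end{proof}

By continuity of the flow in $\bH$, the process $(Z_s(0))_{s\ge1}$ solves (\ref{bessel}) from the point $Z_1(0)\in\bH$.

\subsection{The recurrent phase $1\le\alpha<2$}

\begin{lemma}\label{climb}
Fix $z\in\bH$. If $\alpha=1$, then $P_z(\tau_v<\infty)=1$ for every $v$. If $1<\alpha<2$ and $v_s=o(s^{1-1/\alpha})$, then $P_z(\tau_{v_s}>s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We may assume $v\ge\Im z$. By Lemma \ref{power}(b), for a suitable $C=C(z)$, the process $W(Z)+C(1+v-Y)$ stopped at $\tau_v$ is a nonnegative supermartingale. Put $w(R)=R^{\alpha-1}$ if $\alpha>1$ and $w(R)=\ln R$ if $\alpha=1$. Then $W\ge cw(R)$ outside the disc of radius $R\ge2$. Hence
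\[
P_z(\tau_v>s)\le P_z(|Z_s|<R)+C(1+v)/w(R).
\]
By (\ref{move}), $Z_s/s^{1/\alpha}\to\theta^{1/\alpha}S_1$ in distribution. Take $R=\eta s^{1/\alpha}$, let $s\to\infty$, and then let $\eta\downarrow0$.
\end{proof}

We next show that the Poisson kernel which drives $Y$ can be replaced by a much wider one. For $r\ge2$ let
\[
I_s=\int_0^s\Pi(Z_u)\,du=\frac{Y_s-Y_0}2,\qquad J_s=\int_0^s\Pi(Z_u+ir)\,du,
\]
and let $w(r)$ be as in the last proof.

\begin{lemma}\label{smooth}
Let $1\le\alpha<2$. There is a constant $C_1\ge1$ with the following property. If $0<\varepsilon\le1/2$, $v>0$ and $\Im z\ge C_1r^{\alpha-1}/\varepsilon$, then with $P_z$-probability at least $1-6e^{-v}$,
\[
|I_s-J_s|\le4\varepsilon(I_s+J_s)+C_1w(r)v/\varepsilon\qquad\mbox{for all }s\ge0.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{power}(c) with $m(\lambda)=\lambda(1-e^{-\lambda r})/\psi(\lambda)$. Since $\psi(\lambda)\ge\theta\lambda^\alpha$, we have $|\Psi|\le C_1w(r)$ on $\{y\ge1\}$.

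If $\alpha>1$, then $\psi\le\lambda\psi'\le2\psi$ gives $|m'(\lambda)|\le2(1\wedge\lambda r)/(\theta\lambda^\alpha)$. If $\alpha=1$, then $m$ is a product of two monotone functions bounded by $1$ and $1/\theta$. In both cases $2\|m\|\le C_1r^{\alpha-1}$, after increasing $C_1$. Write $\Pi_r=\Pi(\cdot+ir)$. At the heights in question we obtain
\[
|A\Psi+\Pi-\Pi_r|\le\varepsilon\Pi .
\]
Let $b=\varepsilon/(C_1w(r))$ and $F_\pm=1\pm b\Psi$. Then $|F_\pm-1|\le\varepsilon$, and so
\[
-AF_\pm/F_\pm\ge b\big(\pm(\Pi-\Pi_r)-4\varepsilon(\Pi+\Pi_r)\big).
\]
By (\ref{FK}) and the maximal inequality, each of the two processes $b(\pm(I-J)-4\varepsilon(I+J))$ reaches $v$ with probability at most $3e^{-v}$.
\end{proof}

When $\alpha>1$, we fix $\beta\in(1/2,1/\alpha)$ and use the lemma with
\begin{equation}\label{param}
r=t^\beta,\qquad y_t=r^{\alpha-1}(\ln t)^2,\qquad\varepsilon=1/\ln t,\qquad v=(\ln t)^2 .
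\end{equation}
Then $\rho_t+y_t=o(r)$, $r=o(t^{1/\alpha})$ and $y_t\ln t=o(a_t)$. So for large $t$ and $\Im z\ge y_t$, outside an event of probability $6e^{-(\ln t)^2}$,
\begin{equation}\label{IJ}
Y_s-Y_0=(2+o(1))J_s+o(a_t)\qquad\mbox{for all }s\ge0 .
\end{equation}
The bounds on these error terms are deterministic and do not depend on $z$ or $s$.

\subsection{The transient phase $0<\alpha<1$}

\begin{proposition}\label{tail}
Let $0<\alpha<1$ and $b=h_\alpha^{\alpha-2}=\theta/((2-\alpha)\Lambda_\alpha)$. For every $z\in\bH$, as $v\to\infty$,
\[
e^{-(b+o(1))v^{2-\alpha}}\le P_z(Y_{v^3}\ge v)\le P_z(Y_\infty\ge v)\le e^{-(b+o(1))v^{2-\alpha}} .
\]
The upper bound is uniform when $\Im z$ is bounded.
\end{proposition}

\begin{proof}
There are four steps.\medskip

\noindent\emph{1. A test function on the line.} Call $f\in C^2(\bR)$ regular if $|f^{(j)}(u)|\le C(1+|u|)^{-j}$ for $j=0,1,2$. We claim that $\cK f$ is then regular. Differentiating $Vf$ in the convolution shows that $\cK f$ has two bounded continuous derivatives. For $|u|\ge1$, use a smooth cutoff at scale $|u|$ to split $Vf$ into a part supported in $[-|u|/2,|u|/2]$ and a part vanishing on $[-|u|/4,|u|/4]$. Differentiate the Green function in the first convolution and the other factor in the second. This gives $|(\cK f)^{(j)}(u)|\le C|u|^{\alpha-1-j}$, which proves the claim.

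Let $0<\lambda<1/\Lambda_\alpha$, and choose $N$ with $\lambda^N\|\cK^N\|\le1/2$. Put $F_0=\sum_{n=0}^{N-1}\lambda^n\cK^n1$ and $F=1/2+\lambda\cK F_0$. Then $F$ is regular and $1/2\le F\le F_0$. Therefore
\[
\Delta^{\alpha/2}F=-\lambda VF_0\le-\lambda VF .
\]

\noindent\emph{2. The upper bound.} Let $0<b'<b$, and choose $\lambda$ in Step 1 with $\theta\lambda>(2-\alpha)b'$. With $u=x/y$,
\[
e^{-b'y^{2-\alpha}}A\big(e^{b'y^{2-\alpha}}F(u)\big)
=y^{-\alpha}\big((2-\alpha)b'VF+\theta\Delta^{\alpha/2}F\big)+y^{-2}\Big(\frac\kappa2F''-2uVF'\Big).
\]
The right side is at most $(-cy^{-\alpha}+Cy^{-2})V(u)$, which is negative for $y\ge y_0$, say. By (\ref{FK}), $P_z(Y_\infty\ge v)\le Ce^{b'(y^{2-\alpha}-v^{2-\alpha})}$ when $y=\Im z\ge y_0$. For lower starting points, apply the strong Markov property at $\tau_{y_0}$.\medskip

\noindent\emph{3. A lower bound for the stable process.} Let $V_R$ be continuous with $0\le V_R\le V$, supported in $[-R,R]$ and equal to $V$ on $[1-R,R-1]$. The corresponding operators $\cK_R$ converge to $\cK$ in norm. Since $\cK$ is compact, their spectral radii $\Lambda^R$ converge to $\Lambda_\alpha$. Set
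\[
p(k)=\sup_x\bP\left(\int_0^\infty V_R(x+S_s)\,ds>k\right).
\]
By the strong Markov property, $p$ is submultiplicative, and the supremum may be restricted to $|x|\le R$.

We claim that $p(k)\ge e^{-k/\Lambda^R}$ for all $k>0$. Otherwise the integral would have an exponential moment of some order $\lambda>1/\Lambda^R$, bounded in $x$. By Kac's formula $\lambda^n\|\cK_R^n\|$ would then be bounded, which is impossible.

Hence there are $|x_*|\le R$ and $T<\infty$, depending on $k$, such that with probability at least $e^{-k/\Lambda^R}/2$,
\begin{equation}\label{good}
\int_0^\sigma V(x_*+S_s)\,ds\ge k\quad\mbox{and}\quad|x_*+S_\sigma|\le R\qquad\mbox{for some }\sigma\le T.
\end{equation}
Here $\sigma$ is the first passage time of the integral of $V_R$ above $k$.\medskip

\noindent\emph{4. Iteration.} Fix $\eta\in(0,1/2)$, and start $Z$ at $x+iy$ with $|x|\le(R+1)y$. Measure space in units of $y$ and time in units of $y^\alpha/\theta$. The stable part of $U$ becomes a copy $S'$ of $S$. On the time interval $[0,T+1]$, the drift of $Z$ contributes $O(y^{\alpha-2})$, and the Brownian part has variance $O(y^{\alpha-2})$. Consider three independent events:
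\begin{itemize}
\item the Brownian part stays below $\eta/2$ in modulus;
\item $|x/y+S_1'-x_*|\le\eta$;
\item the process $S'_{1+\cdot}-S'_1$ satisfies (\ref{good}).
\end{itemize}
For large $y$ they all occur with probability at least $c_0e^{-k/\Lambda^R}$, where $c_0=c_0(R,\eta)>0$ does not depend on $k$. The rescaled $X$ then stays within $2\eta$ of the path in (\ref{good}).

In the original units, $d(Y^{2-\alpha})=(2-\alpha)Y^{-\alpha}V(X/Y)\,ds$, and $|V'|\le V$. So if $y$ exceeds some $y_1$, these events produce a time, at most $(T+1)y^\alpha/\theta$, at which
\[
|X|\le(R+1)Y\qquad\mbox{and}\qquad Y^{2-\alpha}\ge y^{2-\alpha}+(2-\alpha)e^{-3\eta}k/\theta .
\]
Restart at the first such time. Height $v$ is reached after at most $n=\lceil e^{3\eta}\theta v^{2-\alpha}/((2-\alpha)k)\rceil$ successful steps. These take time $O(v^2)$ and have probability at least $(c_0e^{-k/\Lambda^R})^n$.

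From any $z\in\bH$, the set $\{y>y_1,\ |x|\le(R+1)y\}$ is reached in bounded time with positive probability. Indeed, $U_s$ has a positive density, so $X$ can be brought close to zero in a short time. After that, $U$ is nearly constant for a given time with positive probability, and $Z$ then moves up close to the imaginary axis. We conclude that
\[
\liminf_{v\to\infty}v^{\alpha-2}\ln P_z(Y_{v^3}\ge v)\ge-\frac{e^{3\eta}\theta}{2-\alpha}\left(\frac1{\Lambda^R}-\frac{\ln c_0}k\right).
\]
Let $k\to\infty$, and then let $R\to\infty$ and $\eta\downarrow0$.
\end{proof}

\section{Occupation times at the critical value $\alpha=1$}

In this section $\alpha=1$, $t$ is large and $\ell=\ln t$. Let $\mathbf e$ be an independent exponential time with mean $t$, and let $U$ start from $x$ under $\bP_x$. For a function $0\le k\le1$ with $\int k\le1$, put
\[
N_s(k)=\pi\theta\int_0^sk(U_u)\,du,\qquad N(k)=N_{\mathbf e}(k),\qquad G_k(x)=\bE_xN(k).
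\]
If $I$ is a closed interval with $|I|\ge1$, we write $N(I)$ and $G_I$ for the case $k=1_I/|I|$.

\subsection{Logarithmic test functions}

\begin{lemma}\label{green}
\begin{enumerate}
\item[\rm(a)] Uniformly in $x$, $I$ and $t$,
\[
G_I(x)=\ln^+\frac t{|I|\vee\operatorname{dist}(x,I)}+O(1).
\]
Moreover $G_I(0)\ge c$ if $I\subset[0,2t]$.
\item[\rm(b)] If $k=k_t$ satisfies $\int_{-\ell^8}^{\ell^8}k\to1$, then $N(k)/\ell\to\mathcal E$ in distribution under $\bP_x$, uniformly in $|x|\le\ell^8$.
\item[\rm(c)] Let $F=C_0+\sum_ic_iG_{I_i}$ be a finite sum with $C_0>0$, $c_i\in\bR$ and $\inf F>0$. Then
\[
\bE_0e^{Q_{\mathbf e}}\le\frac{F(0)}{C_0},\qquad\mbox{where}\quad Q_s=\sum_ic_i\int_0^s\frac{dN_u(I_i)}{F(U_u)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Fourier inversion, the density of $U_s$ differs from the Cauchy density $\theta s/(\pi(\theta^2s^2+x^2))$ by at most $C/s^2$. Times $s\le1$ contribute $O(1)$ to $G_k$. Integrating over $s\ge1$ against $e^{-s/t}$, we get
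\begin{equation}\label{Gk}
G_k(x)=\int_\bR\ln^+\frac t{|x-u|\vee1}\,k(u)\,du+O(1).
\end{equation}
This implies the first claim. For the second, keep only the times $s\in[t,2t]$.

(b) Let $k'$ be the restriction of $k$ to $[-\ell^8,\ell^8]$. By (\ref{Gk}), $G_k\le\ell+O(1)$ everywhere, and $G_{k'}\ge(1-o(1))\ell$ on that interval. Kac's formula shows that the $n$th moment of $N(k)/\ell$ tends to $n!$, uniformly in $|x|\le\ell^8$.

(c) Each $G_{I_i}$ is the resolvent, at rate $1/t$, of a bounded function. Hence
\[
e^{-s/t}F(U_s)+\int_0^se^{-u/t}\Big(\frac{C_0}t\,du+\sum_ic_i\,dN_u(I_i)\Big)
\]
is a martingale. Integration by parts shows that $e^{Q_s-s/t}F(U_s)+(C_0/t)\int_0^se^{Q_u-u/t}\,du$ is a nonnegative local martingale. Take expectations and let $s\to\infty$.
\end{proof}

\subsection{Thick intervals}

\begin{proposition}\label{thick}
Let $0<a<1$. With $\bP_0$-probability at least $t^{-o(1)}$, there is an interval $I$ of length $\ell^5$ with $N(I)\ge a\ell^2$.
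\end{proposition}

\begin{proof}
Fix an integer $m\ge2$. For $0\le j<t/\ell^5$ and $q\in\{1/m,\dots,(m-1)/m\}$, let
\[
I_j=j\ell^5+[0,\ell^5],\qquad I_j^q=j\ell^5+[2t^{1-q},3t^{1-q}].
\]
Let $E_j$ be the event that $N(I_j)\ge a\ell^2$ and $N(I_j^q)\le q^2\ell^2$ for all these $q$. The estimates below are uniform in the indices.\medskip

\noindent\emph{1. One interval.} Put $p(v)=\inf_{x\in I_j}\bP_x(N(I_j)>v)$. When $N_s(I_j)$ first passes a level, $U$ lies in $I_j$. So $p$ is supermultiplicative, by the strong Markov property and the lack of memory of $\mathbf e$. Lemma \ref{green}(b) and translation give $p(\ell)\to e^{-1}$. Thus $p(a\ell^2)\ge t^{-a-o(1)}$.

From zero, $U$ hits $I_j$ before $\mathbf e$ with probability at least $G_{I_j}(0)/\sup G_{I_j}\ge c/\ell$. Hence $\bP_0(N(I_j)\ge a\ell^2)\ge t^{-a-o(1)}$.\medskip

\noindent\emph{2. The first moment.} Choose $\eta>0$ with $a(1+\eta)<1$, and take $F=1+G_{I_j}+\eta G_{I_j^q}$. By Lemma \ref{green}(a), $F\le(1+\eta q)\ell+O(1)$ on $I_j$, and $F\le(1+\eta)q\ell+O(1)$ on $I_j^q$. Lemma \ref{green}(c) gives
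\[
\bP_0\big(N(I_j)\ge a\ell^2,\ N(I_j^q)>q^2\ell^2\big)\le t^{-a'+o(1)},\qquad a'=\frac a{1+\eta q}+\frac{\eta q}{1+\eta}>a .
\]
With Step 1, this yields $\bP_0(E_j)\ge t^{-a-o(1)}$.\medskip

\noindent\emph{3. The second moment.} For $i\ne j$, choose $q\in\{0,1/m,\dots,(m-1)/m\}$ with
\[
t^{1-q-1/m}<|i-j|\ell^5\le t^{1-q}.
\]
At most $t^{2-q}$ pairs correspond to a given $q$. If $q>0$, take
\[
F=C_0+G_{I_i}+G_{I_j}-G_{I_j^q}.
\]
By Lemma \ref{green}(a), $G_{I_j^q}\le G_{I_j}+O(1)$ everywhere, and all three potentials equal $q\ell+O(1)$ on $I_j^q$. So for a large constant $C_0$ we have $F\ge1$ everywhere and $F\ge q\ell$ on $I_j^q$. The same lemma gives $F\le(1+1/m)\ell+O(1)$ on $I_i\cup I_j$. On $E_i\cap E_j$ we therefore have $Q_{\mathbf e}\ge(2a/(1+1/m)-q)\ell-O(1)$. By Lemma \ref{green}(c),
\[
\bP_0(E_i\cap E_j)\le t^{-2a+q+2/m+o(1)} .
\]
For $q=0$ the same bound follows from $F=1+G_{I_i}+G_{I_j}$.

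Let $M$ be the number of events $E_j$ that occur. We have shown that $\bE M\ge t^{1-a-o(1)}$ and $\bE M^2\le\bE M+t^{2-2a+2/m+o(1)}$. By Cauchy--Schwarz, $\bP_0(M>0)\ge t^{-2/m-o(1)}$. Since $m$ is arbitrary, the proposition follows.
\end{proof}

\section{The tip of SLE driven by $U=\sqrt\kappa B+\theta^{1/\alpha}S$}

\begin{proof}[Proof of Theorem \ref{thmtip}]
By Lemma \ref{entrance} we may replace $\gamma_t$ by $Z_t(0)$. In (i) and (ii) we condition on $Z_1(0)$, so it suffices to treat $Z$ started from a fixed $z\in\bH$. By (\ref{move}),
\begin{equation}\label{close}
\sup_{s\le t}|Z_s-U_s|=O(\rho_t),\qquad\mbox{and so}\quad X_t=\theta^{1/\alpha}S_t+o(t^{1/\alpha}).
\end{equation}

(i) Use the parameters (\ref{param}), and let $\tau=\tau_{y_t}$. Lemma \ref{climb} gives $\tau=o(t)$, so $\max_xL^x_\tau=o(a_t)$. Apply (\ref{IJ}) to the process after time $\tau$. By (\ref{close}), $Z_s-\theta^{1/\alpha}S_s=o(r)$ for $s\le t$. Using (\ref{harnack}) and then (\ref{poisson}), we obtain
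\[
Y_t=(2+o(1))\int_\tau^t\Pi(\theta^{1/\alpha}S_s+ir)\,ds+o(a_t)=2\pi L_t^0+o(a_t).
\]
Scaling now gives (i).

(ii) Let $\ell=\ln t$ and $r=\ell^4$, and put $J^0_s=\int_0^s\Pi(U_u+ir)\,du$. Lemma \ref{green}(b) with $k=\Pi(\cdot+ir)/\pi$ gives $\theta J^0_{\mathbf e}/\ell\to\mathcal E$. Since $\bE\,\Pi(U_s+ir)\le1/(\theta s)$, we have $J^0_{t\ell}-J^0_{t/\ell}=o(\ell)$. So $J^0_{\mathbf e}$, $J^0_t$ and $J^0_{t/\ell}$ differ by $o(\ell)$. The last of these is independent of $U_t-U_{t/\ell}$. Hence $(U_t/t,\,\theta J_t^0/\ell)\to(\theta S_1,\mathcal E)$, with independent components.

It remains to show that $Y_t=2J_t^0+o(\ell)$. Fix a small $\varepsilon>0$, and let $\tau=\tau_{C_1/\varepsilon}$, which is finite by Lemma \ref{climb}. Apply Lemma \ref{smooth} after time $\tau$, with $v=\sqrt\ell$. With probability tending to one,
\[
Y_t=(2+O(\varepsilon))\int_\tau^t\Pi(Z_s+ir)\,ds+o(\ell).
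\]
Proposition \ref{upper} below, whose proof does not use the present section, shows that $\bP(H_t\le C\ell^2)\to1$. In the realisation (\ref{reverse}), Lemma \ref{det}(b) then bounds the oscillation of $Z-U$ over $[\tau,t]$ by $C\ell^3$. As $Z_\tau-U_\tau$ does not depend on $t$, we get $Z_s-U_s=o(r)$ on $[\tau,t]$. By (\ref{harnack}) the last integral is $J_t^0+o(\ell)$. Now let $\varepsilon\downarrow0$.

(iii) Let $Y_\infty=\lim_s\Im Z_s(0)$. We have $0<\Im Z_1(0)\le2$. Proposition \ref{tail} therefore shows that $Y_\infty$ is finite and has the stated tail; the lower bound passes to the random starting point by Fatou's lemma. The second part of (\ref{close}) still holds. Finally, $\Im Z_t(0)$ and $\Im Z_{\sqrt t}(0)$ both tend to $Y_\infty$, and the latter is independent of $U_t-U_{\sqrt t}$. This gives the joint convergence and the independence.
\end{proof}

\section{The height and the shape of the cluster}

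\subsection{The local time profile for $1<\alpha<2$}

\begin{proposition}\label{profile}
Let $1<\alpha<2$, and let $y_t$ be as in (\ref{param}). Then
\[
\sup_{|x|\le t}\big|\Im f_t(x+iy_t)-2\pi L_t^x\big|=o(a_t).
\]
\end{proposition}

\begin{proof}
Apply (\ref{IJ}) to the processes (\ref{reverse}) started at $j+iy_t$, for all integers $|j|\le3t$. The exceptional events have total probability $o(1)$. So at all the points $w=U_t+j+iy_t$,
\[
\Im f_t(w)=(2+o(1))\int_0^t\Pi\big(g_s(f_t(w))-U_s+ir\big)\,ds+o(a_t).
\]
By Lemma \ref{det}(b), the argument of $\Pi$ differs from $\Re w-\theta^{1/\alpha}S_s+ir$ by at most
\[
\rho_t+y_t+\sqrt\kappa\sup_{s\le t}|B_s|=o(r).
\]
By (\ref{harnack}) and (\ref{poisson}), the integral is $\pi L_t^{\Re w}+o(a_t)$. With probability tending to one, every $x\in[-t,t]$ is within distance one of some $\Re w$. Applying (\ref{harnack}) to $\Im f_t$, and (\ref{poisson}) once more, extends the estimate to these $x$.
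\end{proof}

\begin{proof}[Proof of Theorems \ref{thmheight} and \ref{thmshape} for $1<\alpha<2$]
Let $z\in K_t$. By Lemma \ref{det}(a), $\Re z$ is within $o(t^{1/\alpha})$ of $\cR_t$. By Lemma \ref{det}(b),(c), Proposition \ref{profile} and (\ref{poisson}),
\begin{equation}\label{below}
\Im z\le2\pi L_t^{\Re z}+o(a_t).
\end{equation}
Thus every point of $T_tK_t$ is within $o(1)$ of $T_t\Sigma_t$.

For the converse, note that $\cR_t$ is a.s.\ the support of $x\mapsto L_t^x$, by right continuity of $S$. So the points of $T_t\Sigma_t$ with height at least $\eta$ approximate $T_t\Sigma_t$ in the Hausdorff metric as $\eta\downarrow0$. The law of the error does not depend on $t$. It therefore suffices to consider points $x+iv\in\Sigma_t$ with $v\ge\eta a_t$.

Fix an integer $m$. Consider the event that for every such point there is $s\in\{t/m,2t/m,\dots,t\}$ with $|2\pi L_s^x-v|\le\eta a_t/2$. Its probability does not depend on $t$, and it tends to one as $m\to\infty$ by joint continuity of $L$.

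Proposition \ref{profile} and Lemma \ref{det}(b), applied at these $m$ times, show that $f_s(x+iy_s)$ has real part $x+o(t^{1/\alpha})$ and height $2\pi L_s^x+o(a_t)$. Lemma \ref{det}(d) then gives $z'\in K_s\subset K_t$ with
\[
\Re z'=x+o(t^{1/\alpha}),\qquad\Im z'\ge2\pi L_s^x-o(a_t).
\]
The matching upper bound is (\ref{below}) at time $s$. So $|T_tz'-T_t(x+iv)|\le\eta/2+o(1)$. This proves Theorem \ref{thmshape}. Comparing maximal heights gives Theorem \ref{thmheight}(i).
\end{proof}

\subsection{The height for $0<\alpha\le1$}

\begin{proposition}\label{upper}
Let $0<\alpha\le1$ and $h>h_\alpha$. There is $\delta>0$ such that $\bP(H_t\ge ha_t)\le t^{-\delta}$ for large $t$.
\end{proposition}

\begin{proof}
If $\alpha<1$, Lemma \ref{union} and Proposition \ref{tail} give the bound $t^{1-(h/h_\alpha)^{2-\alpha}+o(1)}$.

Let $\alpha=1$ and $0<\varepsilon<1/2$. Apply Lemma \ref{power}(c) with $m(\lambda)=\lambda/(1/t+\psi(\lambda))$. This function is unimodal and bounded by $1/\theta$, so $\|m\|\le2/\theta$. Here
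\[
\Psi(z)=\bE\int_0^\infty e^{-s/t}\,\Pi(z+U_s)\,ds\ge0 .
\]
For $y\ge y_0=1\vee4/(\theta\varepsilon)$ we have
\[
\Psi\le\theta^{-1}\ln t+C,\qquad A\Psi\le\Psi/t-(1-\varepsilon)\Pi .
\]
Let $b=(1-2\varepsilon)\theta/(2\ln t)$ and $F=e^{by}(1+\Psi)$. For large $t$,
\[
AF=e^{by}\big(2b(1+\Psi)\Pi+A\Psi\big)\le F/t .
\]
By (\ref{FK}), $E_ze^{bY_t}\le C\ln t$ when $\Im z=2y_0$. Lemma \ref{union} now gives $\bP(H_t\ge ha_t)\le t^{1-(1-2\varepsilon)h/h_1+o(1)}$. Take $\varepsilon$ small.
\end{proof}

\begin{proposition}\label{lower}
Let $0<\alpha\le1$ and $0<h<h_\alpha$. There is $\delta>0$ such that $\bP(H_t<ha_t)\le\exp(-t^\delta)$ for large $t$.
\end{proposition}

\begin{proof}
Let $\alpha<1$ and $v=ha_t+1$. By (\ref{gain}), (\ref{reverse}) and Proposition \ref{tail},
\[
\bP(H_{v^3}\ge ha_t)\ge P_i(Y_{v^3}\ge v)\ge t^{-(h/h_\alpha)^{2-\alpha}-o(1)} .
\]
The claim follows from (\ref{blocks}) with $n=\lfloor t/v^3\rfloor$.

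Now let $\alpha=1$, $\ell=\ln t$ and $T=t\ell$. Choose $a<1$ and $\eta>0$ with $ah_1>(1+\eta)^2h$. We have $\bP(\mathbf e>T)=1/t$. So by Proposition \ref{thick}, with probability at least $t^{-o(1)}$ there is an interval $I$ of length $\ell^5$ in which $U$ spends time at least $a\ell^7/(\pi\theta)$ before $T$.

On this event, enlarge $I$ by $\ell^{9/2}$ on each side to an interval $I'$. For $u\in I$ we have $\int_{I'}\Pi(x-u+i\ell^4)\,dx\ge\pi-2\ell^{-1/2}$. Averaging over $x\in I'$, we find a point $w=x+i\ell^4$ with
\[
2\int_0^T\Pi(w-U_s)\,ds\ge(1-o(1))ah_1\ell^2 .
\]
If $H_T\le h_1\ell^2$, then Lemma \ref{det}(b) gives $|g_s(f_T(w))-w|\le C\ell^3$ for $s\le T$. By (\ref{harnack}) and (\ref{gain}), it follows that $H_T\ge(1-o(1))ah_1\ell^2$. This inequality is also true if $H_T>h_1\ell^2$. The error terms are deterministic, so
\[
\bP\big(H_{t\ell}\ge h(\ln t^{1+\eta})^2\big)\ge t^{-o(1)} .
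\]
By (\ref{blocks}) with $n=\lfloor t^\eta/\ell\rfloor$, the claim holds at time $t^{1+\eta}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmheight} and \ref{thmshape} for $0<\alpha\le1$}

Propositions \ref{upper} and \ref{lower} and the Borel--Cantelli lemma give $H_t/a_t\to h_\alpha$ a.s.\ along $t=2^n$. Since $H$ is nondecreasing and $a_{2t}/a_t\to1$, Theorem \ref{thmheight}(ii) and (iii) follow. Together with Lemma \ref{det}(a), they show that every point of $T_tK_t$ is within $o(1)$ of $T_t\Sigma_t$.

For the converse, fix $\eta>0$ and an integer $m$, and put $s_k=kt/m$. The height of $K_{s_k,s_{k+1}}$ has the law of $H_{t/m}$. So this cluster contains a point $w_k$ of height $(h_\alpha+o(1))a_t$. By Lemma \ref{det}(a), $w_k$ is within $3\sqrt t$ of the values of $U$ on $[s_k,s_{k+1}]$.

The point $z_k=f_{s_k}(w_k)$ belongs to $K_t$ and is at least as high as $w_k$. By (\ref{move}), $|z_k-w_k|\le\rho_t$. By Lemma \ref{det}(e), $K_t$ contains points at every height between $\eta a_t$ and $\Im w_k$ whose real parts are within $Ct/(\eta a_t)$ of $\Re z_k$. Since $\alpha\le1$, this distance is $o(t^{1/\alpha})$.

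Finally, consider the event that each $x\in\cR_t$ is within $\eta t^{1/\alpha}$ of all the values of $\theta^{1/\alpha}S$ on some interval $[s_k,s_{k+1}]$. Its probability does not depend on $t$. It tends to one as $m\to\infty$, because $S$ is right continuous and $\cR_t$ is compact. On this event, every point of $T_t\Sigma_t$ is within $2\eta+o(1)$ of $T_tK_t$. As $\eta$ is arbitrary, Theorem \ref{thmshape} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Bef} V.~Beffara. \emph{Mouvement brownien plan, SLE, invariance conforme et dimensions fractales}. PhD thesis, Universit\'e Paris-Sud, 2003.

\bibitem{Boy} E.~S. Boylan. Local times for a class of Markoff processes. \emph{Illinois J. Math.}, 8:19--39, 1964.

\bibitem{CR} Z.-Q. Chen and S.~Rohde. Schramm--Loewner equations driven by symmetric stable processes. \emph{Comm. Math. Phys.}, 285:799--824, 2009.

\bibitem{DK} D.~A. Darling and M.~Kac. On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.}, 84:444--458, 1957.

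\bibitem{Dav} O.~Daviaud. Thick points for the Cauchy process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:953--970, 2005.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen, and O.~Zeitouni. Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk. \emph{Acta Math.}, 186:239--270, 2001.

\bibitem{FP} P.~J. Fitzsimmons and J.~Pitman. Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.}, 79:117--134, 1999.

\bibitem{GW} Q.-Y. Guan and M.~Winkel. SLE and $\alpha$-SLE driven by L\'evy processes. \emph{Ann. Probab.}, 36:1221--1266, 2008. arXiv:math/0606685.

\bibitem{LLN} S.~Lalley, G.~Lawler, and H.~Narayanan. Geometric interpretation of half-plane capacity. \emph{Electron. Commun. Probab.}, 14:566--571, 2009.

\bibitem{Law} G.~F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

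\bibitem{ORGK} P.~Oikonomou, I.~Rushkin, I.~A. Gruzberg, and L.~P. Kadanoff. Global properties of stochastic Loewner evolution driven by L\'evy processes. \emph{J. Stat. Mech.}, P01019, 2008.

\bibitem{PS1} E.~Peltola and A.~Schreuder. Loewner traces driven by L\'evy processes. arXiv preprint.

\bibitem{PS2} E.~Peltola and A.~Schreuder. On the geometry of locally growing Loewner chains. arXiv:2607.01142, 2026.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.}, 161:883--924, 2005.

\bibitem{ROKG} I.~Rushkin, P.~Oikonomou, L.~P. Kadanoff, and I.~A. Gruzberg. Stochastic Loewner evolution driven by L\'evy processes. \emph{J. Stat. Mech.}, P01001, 2006.

\bibitem{Sch} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.}, 118:221--288, 2000.

\end{thebibliography}
\end{document}
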